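\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}[1]{\mathbf{#1}}
\begin{document}
\sloppy

\title{X-ray and neutron powder scattering from disordered clusters of any shape in near-linear time: error bounds and a case study of lead-zirconate-titanate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
Methods for computing the scattering from non-periodic clusters are reviewed. For $N$ atoms and diameter $D$ the accurate ones need either $N^2$ or at least $(QD)^3$ operations, so their cost is close to linear only for compact particles. Two faster methods are given, with proofs of accuracy and cost. The first is randomized and applies to any arrangement of atoms. It gives the whole Debye pattern in $N\varepsilon^{-3/2}$ operations, up to logarithmic factors and the length of the output, where $\varepsilon$ is the root-mean-square error relative to the mean intensity level. The second is deterministic, and its cost depends only logarithmically on the error. It needs $N^{12/7}$ operations for every cluster connected by bonds and $N^{5/4}$ for sheets and shells. Both methods resolve element specific signals. As a case study the lead-zirconate-titanate (PZT) clusters of Frantti and Fujioka are considered. The phase boundary of their model lies asymptotically at $x=1/2+0.41/N_x$ for a cluster $N_x$ cells across, which accounts for the reported $x\approx0.51$ as a finite-size shift.
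\end{abstract}

\section{Introduction}
The background is given first. Section \ref{basic} collects the scattering formulas, sections \ref{methods} and \ref{pdf} review the existing ways of evaluating them, and section \ref{pzt} recalls the cluster model of Frantti and Fujioka \cite{FF}, which is the starting point of this work. The main results, Theorems \ref{T1} and \ref{T2}, open section \ref{main}. Their common first step is described in section \ref{grid}, and they are proved in sections \ref{arbitrary} and \ref{bonded}. Section \ref{case} returns to PZT.

\subsection{\label{basic}X-ray and neutron powder scattering}
Consider $N$ atoms with positions $\bv{x}_j$, real weights $b_j$ and mutual distances $r_{jj'}\le D$. The weights can be neutron scattering lengths; x-ray form factors are treated in section \ref{case}. The scattered amplitude is $A(\bv q)=\sum_j b_je^{i\bv q\cdot\bv x_j}$. The average of $|A|^2$ over the sphere $|\bv q|=Q=4\pi\sin\theta/\lambda$ is given by the Debye equation \cite{Debye},
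\begin{equation}\label{DSE}
I(Q)=\sum_{j,j'}b_jb_{j'}\sinc(Qr_{jj'}),\qquad \sinc u=\frac{\sin u}{u}.
\end{equation}
Its diagonal part is the self-scattering $I_s=\sum_jb_j^2$. The pattern seen at a Gaussian resolution $\gamma$ is
\begin{equation}\label{broad}
I_\gamma(Q)=\sum_{j,j'}b_jb_{j'}e^{-\gamma^2r_{jj'}^2/2}\sinc(Qr_{jj'}).
\end{equation}

Let $g_\gamma$ and $\phi_\gamma$ be the centred normal densities in one and three dimensions, with standard deviation $\gamma$ in each coordinate. Averaging $\phi_\gamma$ over centres on the sphere of radius $Q$ gives
\begin{equation}\label{W}
W_\gamma(Q,q)=\frac{g_\gamma(Q-q)-g_\gamma(Q+q)}{4\pi Qq},\qquad W_\gamma(Q,0)=\phi_\gamma(Q).
\end{equation}
By the convolution theorem,
\begin{equation}\label{FT}
e^{-\gamma^2r^2/2}\sinc(Qr)=\int W_\gamma(Q,q)e^{i\bv q\cdot\bv r}d^3q ,
\end{equation}
so that $I_\gamma(Q)=\int W_\gamma|A|^2d^3q\ge0$. Below, $C$ and $c$ denote positive constants that may change from line to line. We need the bound
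\begin{equation}\label{Wmax}
0\le W_\gamma(Q,q)\le C/(\gamma Q^2).
\end{equation}
For $q\ge Q/2$ it follows from Eq. (\ref{W}), and for $q<Q/2$ from $W_\gamma\le\phi_\gamma(Q/2)\le C\gamma^{-3}(\gamma/Q)^2$. Termwise integration of Eq. (\ref{broad}) gives the sum rule
\begin{equation}\label{sumrule}
\int_0^\infty4\pi Q^2\phi_\sigma(Q)I_\gamma(Q)\,dQ=I_{\sqrt{\gamma^2+\sigma^2}}(0).
\end{equation}

\subsection{\label{methods}Common methods for disordered clusters}
Along one reciprocal-space direction the amplitude is a single sum over the atoms. The expensive part of a powder calculation is the average over directions. Table \ref{costs} compares the costs.

\paragraph{Orientational quadrature.} A fixed set of directions \cite{Watson} suffices at small $QD$. In general, of order $(QD)^2$ directions are needed. The hierarchical method of Gumerov et al. \cite{Gumerov} has a controlled error and costs $O(N\log N+(QD)^3\log QD)$ for each value of $Q$. Its authors found direct summation preferable for many elongated or sparse structures \cite{Berlin}.

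\paragraph{Three-dimensional transforms.} The fast Fourier transform (FFT) and its nonuniform version (NUFFT) are used for small-angle and diffuse scattering \cite{SchmidtRohr,Paddison,Eremenko}. They give the whole pattern in about $N+(QD)^3$ operations. This is near-linear for a compact particle. For a shell, a bent wire or an open aggregate most of the transformed volume is empty.

\begin{table}[h!]
\centering
\caption{\label{costs}Exponent of $N$ in the cost of a whole wide-angle pattern, for a fixed $Q$ range and atomic spacings. Logarithms are omitted. The mass dimension $d$ is such that $N\sim D^d$. The last two rows refer to a root-mean-square error $\varepsilon I_s$ over the pattern.}
\smallskip
\begin{tabular}{l l c c c c c}
\hline
Method & Factor & Any bonded & $d=1$ & $d=2$ & $d=5/2$ & $d=3$\\
 & & cluster & & & & \\
\hline
All pairs & & 2 & 2 & 2 & 2 & 2\\
3D transform & & 3 & 3 & 3/2 & 6/5 & 1\\
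Theorem \ref{T2} & & 12/7 & 3/2 & 5/4 & 6/5 & 1\\
\hline
Random pairs & $\varepsilon^{-2}$ & 4/3 & 1 & 1 & 6/5 & 4/3\\
Theorem \ref{T1} & $\varepsilon^{-3/2}$ & 1 & 1 & 1 & 1 & 1\\
\hline
\end{tabular}
\end{table}

\subsection{\label{pdf}Pair distribution function methods}
Most Debye programs first collect the distances into a histogram \cite{Hall,Cervellino,Leonardi}. Without translational symmetry this still takes $N^2$ steps. The recent AES-Debye program reaches 90 million atoms on 4608 cores, with a running time that grows quadratically \cite{AES}. Tree methods build a histogram in $O(N^{5/3})$ steps \cite{Tu}, but that count treats the number of bins as fixed. For diffraction the number of bins must grow as $QD$.

Pairs can also be drawn at random, as is done in GROMACS \cite{Gromacs}. For equal weights, a variance computation shows that an error $\varepsilon I_s$ takes of order $\varepsilon^{-2}\sum_{j\ne j'}(Qr_{jj'})^{-2}$ draws. This gives the corresponding row of Table \ref{costs}. At $d=5/2$, which is typical of diffusion-limited aggregates, neither sampling nor the transform is near-linear.

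\subsection{\label{pzt}Solid solution with several defect types: lead-zirconate-titanate}
In Pb(Zr$_x$Ti$_{1-x}$)O$_3$ the random occupation of the $B$ site is accompanied by displacements of all the ions. Frantti and Fujioka \cite{FF} built clusters in which this disorder occurs together with surfaces and domain walls. Each cell of a box receives Zr independently with probability $x$. A cell is rhombohedral if each of the three layers of the box through it is at least half Zr, and tetragonal otherwise. The positions are then relaxed and an ellipsoid is cut out. With 36 cells along each edge, the two cell types were equally abundant at $x\approx0.51$.

Their total and element specific intensities were pair sums along selected directions, multiplied by a powder Lorentz factor. They identified the cost of the pair sum as the obstacle in treating non-periodic solids. The methods below retain the generality of their approach and give the full orientational average.

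\section{\label{main}Scattering from clusters of arbitrary shape}
The pattern is computed at $M$ equally spaced points with $Q\le2\kappa$, to a tolerance $0<\varepsilon<1/2$. Put $X=NM(2+\kappa D)/\varepsilon$. The notation $\Ot$ hides a fixed power of $\log X$. Arithmetic operations, elementary functions and random draws count as one operation each, and rounding errors are not considered.

The error of the first method is expressed through
\begin{equation}
H=I_s+I_{2\kappa}(0),\qquad I^*(Q)=\max_{0\le\gamma\le\kappa}I_\gamma(Q).
\end{equation}
By Eq. (\ref{sumrule}), $I_{2\kappa}(0)$ is a Gaussian-weighted mean of the pattern, so $H$ is the mean intensity level.

\begin{theorem}\label{T1}
For any positions and weights, a randomized procedure gives a function $\hat I$ on $[\kappa,2\kappa]$ such that
\begin{align}
\E|\hat I(Q)-I(Q)|^2&\le\varepsilon^2H\,[H+I^*(Q)]\quad\text{for every }Q,\label{point}\\
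\frac1\kappa\int_\kappa^{2\kappa}\E|\hat I(Q)-I(Q)|^2dQ&\le\varepsilon^2H^2.\label{mean}
\end{align}
Constructing $\hat I$ and evaluating it at $M$ equally spaced points takes $\Ot(N\varepsilon^{-3/2}+M)$ operations. With $\Ot(N^{10/9}\varepsilon^{-14/9}+M)$ operations the term $I^*(Q)$ can be removed from Eq. (\ref{point}).
\end{theorem}

A whole pattern consists of $\lceil\log_2(Q_{\max}/Q_{\min})\rceil$ such octaves. In the wide-angle range, where the atoms are at least $1/\kappa$ apart,
\[
I_{2\kappa}(0)\le I_s\max_j\sum_{j'}e^{-2\kappa^2r_{jj'}^2}\le CI_s .
\]
The root-mean-square error of $I/I_s$ is then $O(\varepsilon)$, however sharp the Bragg peaks are. At a peak the error grows at most as the square root of the peak height, as counting noise does. The dependence on $N$ is optimal up to logarithms, since any single weight may dominate the pattern and has to be read.

The second method uses the geometry of the cluster. Call a cluster \emph{bonded} if joining the atoms at distance at most $C/\kappa$ gives a connected graph. Say that it has \emph{dimension} $d$ if $(\kappa D)^d\le CN$ and, for $1/\kappa\le L\le R$, the atoms in any cube of side $R$ can be covered by $C(R/L)^d$ cubes of side $L$.

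\begin{theorem}\label{T2}
For a bonded cluster, the values $I(2\kappa m/M)$, $m=1,\dots,M$, can be computed deterministically, each with error at most $\varepsilon I_s$, in $\Ot(N^{12/7}+M)$ operations. For a cluster of dimension $d$ the exponent $12/7$ can be replaced by
\begin{equation}\label{alpha}
\alpha(d)=\begin{cases}3/2,&1\le d\le3/2,\\(d+3)/(2d),&3/2\le d\le2,\\(2d+1)/(2d),&2\le d\le5/2,\\3/d,&5/2\le d\le3.\end{cases}
\end{equation}
\end{theorem}

We know of no earlier method that is near-linear for all clusters, or that has an exponent below 2 at high precision for all bonded clusters. The last line of Eq. (\ref{alpha}) is the known transform bound.

\paragraph{Relation to earlier techniques.} Gaussian gridding comes from the NUFFT \cite{Dutt,Lee}, and was applied to distances in ref. \cite{Cervellino}. The search for strong Fourier coefficients follows the sparse Fourier transform \cite{Gilbert,Hassanieh}. Correcting a prediction by sampling its residual is the standard control variate technique. Related ideas are used to approximate sparse convolutions of integer sets \cite{FJX,FKN,Colored}. Theorem \ref{T2} uses the cube hierarchy of the fast multipole method \cite{FMM} and the Fraunhofer-type separation of directional wave solvers \cite{Brandt,Ergin,Engquist}. The new steps are the variance bound (\ref{vardense}), which serves all $Q$ with one set of samples, and the balances between real and reciprocal space that eliminate the diameter from the cost.

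\subsection{\label{grid}Generation of the grid cluster}
\paragraph{Initial parameters.} Choose the unit of length so that $\kappa=1$. Let $\beta=\sum_j|b_j|$ and $\Lambda=(C_1\log X)^{1/2}$. An amplitude, intensity or variance is called \emph{negligible} if it is at most $(\Lambda X)^Ce^{-c\Lambda^2}$ times $\beta$, $\beta^2$ or $\beta^4$, respectively, with $C$ and $c$ independent of $C_1$. Equality up to a negligible term is written $\doteq$. A sum of $(\Lambda X)^C$ negligible terms is negligible. Since $\beta^2\le NI_s$, a large enough constant $C_1$ makes all such errors in the pattern smaller than $\varepsilon I_s$. The fast transforms of Appendix \ref{transforms} are always run with negligible error.

\paragraph{Spreading of the atoms.} On the grid $h\Z^3$, with $h=1/\Lambda$, define
\begin{equation}
\rho(\bv y)=h^3\sum_{j:\,|\bv y-\bv x_j|\le\Lambda}b_j\,\phi_1(\bv y-\bv x_j).
\end{equation}
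Only the $\Ot(N)$ occupied points are stored, in a sorted list. Their diameter is at most $D'=D+2\Lambda$, and $\sum|\rho|\le C\beta$. Poisson summation gives
\begin{equation}\label{poisson}
h^3\sum_{\bv y\in h\Z^3}\phi_1(\bv y-\bv x)e^{i\bv q\cdot\bv y}=\sum_{\bv G\in2\pi\Lambda\Z^3}e^{i(\bv q+\bv G)\cdot\bv x}e^{-|\bv q+\bv G|^2/2}.
\end{equation}
In the zone $\Omega=[-\pi\Lambda,\pi\Lambda)^3$ the terms $\bv G\ne0$ are negligible, and so is the cut-off at distance $\Lambda$. The amplitude of the grid cluster therefore satisfies $A_\rho(\bv q)\doteq e^{-q^2/2}A(\bv q)$ in $\Omega$.

Let $J$ and $J_\gamma$ be the patterns (\ref{DSE}) and (\ref{broad}) of the grid cluster. For $Q\le2$ and $\gamma\le1$ the mass of $W_\gamma$ outside $\Omega$ is $O(e^{-c\Lambda^2})$. Hence, up to negligible terms,
\begin{equation}\label{gridded}
J(Q)=e^{-Q^2}I(Q),\qquad J_\gamma(Q)\le I_\gamma(Q),\qquad \sum_{\bv y}\rho(\bv y)^2\le CH .
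\end{equation}
The last relation follows from Parseval's identity $\sum\rho^2=|\Omega|^{-1}\int_\Omega|A_\rho|^2$ and from $e^{-q^2}\le C\phi_2(q)$. Since $e^{Q^2}\le e^4$, it suffices to compute $J$.

\subsection{\label{arbitrary}Arbitrary clusters}
This section proves Theorem \ref{T1}, so $1\le Q\le2$. The idea is as follows. A piece of size $R$ with $n$ points can be treated with $n^2/(R\varepsilon)^2$ random pairs, or with $R^2/\varepsilon$ reciprocal-space points. The geometric mean of these two numbers is $n\varepsilon^{-3/2}$, whatever the value of $R$.

\paragraph{Flow chart.}
\begin{enumerate}
\item The pattern is split into contributions from distances of order $1/\gamma=2,4,8,\dots$
\item For each $\gamma$ the cluster is cut into overlapping pieces of that size.
\item In a sparse piece, pairs of points are drawn at random.
\item In a dense piece, the strong reciprocal-space points are located and summed. The remainder is sampled at random.
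\item All terms are evaluated together at the $M$ values of $Q$.
\end{enumerate}

\paragraph{Distance scales.} Let $\ell$ be the least integer with $2^\ell\ge D'X$. By Eq. (\ref{broad}),
\[
|J-J_{2^{-\ell}}|\le C\beta^2X^{-2}\le C\varepsilon H .
\]
Write
\begin{equation}\label{telescope}
J_{2^{-\ell}}=J_1+\sum_{\gamma=2^{-1},\dots,2^{-\ell}}(J_\gamma-J_{2\gamma}).
\end{equation}
In $J_1$ the pairs further apart than $\Lambda$ are negligible. The other $\Ot(N)$ pairs are listed directly.

\paragraph{Pieces.} Fix $\gamma$. For $\bv z\in(\Lambda\gamma)^{-1}\Z^3$ define the window
\[
\chi_{\bv z}(\bv y)=\pi^{-3/4}\Lambda^{-3/2}e^{-\gamma^2|\bv y-\bv z|^2/2}\quad\text{if }|\bv y-\bv z|\le\Lambda/\gamma,
\]
and $\chi_{\bv z}(\bv y)=0$ otherwise. With $r=|\bv y-\bv y'|$ we have
\[
|\bv y-\bv z|^2+|\bv y'-\bv z|^2=r^2/2+2|\bv z-(\bv y+\bv y')/2|^2 .
\]
Poisson summation over $\bv z$ then gives
\begin{equation}\label{windows}
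\sum_{\bv z}\chi_{\bv z}(\bv y)\chi_{\bv z}(\bv y')=e^{-\gamma^2r^2/4}+O(e^{-c\Lambda^2}).
\end{equation}

The piece $\rho_{\bv z}=\rho\chi_{\bv z}$ has $n_{\bv z}$ occupied points and self-scattering $s_{\bv z}=\sum\rho_{\bv z}^2$. Empty pieces are never formed. Each point lies in $O(\Lambda^6)$ windows, so by Eqs. (\ref{gridded}) and (\ref{windows})
\begin{equation}\label{totals}
\sum_{\bv z}n_{\bv z}=\Ot(N),\qquad\sum_{\bv z}s_{\bv z}\le CH .
\end{equation}
Define
\[
K^\pm(r)=\bigl(e^{-\gamma^2r^2/4}\pm e^{-7\gamma^2r^2/4}\bigr)\sinc(Qr),\qquad
T^\pm_{\bv z}=\sum_{\bv y,\bv y'}\rho_{\bv z}(\bv y)\rho_{\bv z}(\bv y')K^\pm(r).
\]
Equation (\ref{windows}) shows that
\begin{equation}\label{pieces}
\sum_{\bv z}T^\pm_{\bv z}\doteq J_\gamma\pm J_{2\gamma}.
\end{equation}
The quantities to be estimated are the $T^-_{\bv z}$. The $T^+_{\bv z}$ are nonnegative by Eq. (\ref{FT}) and serve to bound the error. The index $\bv z$ is dropped in the next two paragraphs.

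\paragraph{Sparse pieces.} Suppose that $n\le\varepsilon^{1/2}\gamma^{-2}$. The kernel is uniformly small:
\[
|K^-(r)|\le r^{-1}\min(1,\tfrac32\gamma^2r^2)\le2\gamma .
\]
Draw $m=\lceil(\gamma n/\varepsilon)^2\rceil$ ordered pairs independently and uniformly. Let $\hat T$ be $n^2/m$ times the sum of their terms in $T^-$. This estimate is unbiased, and
\begin{equation}\label{varsparse}
\Var\hat T\le\frac{n^2}{m}\,4\gamma^2s^2\le4\varepsilon^2s^2 .
\end{equation}
The number of terms is $m\le1+n\varepsilon^{-3/2}$.

\paragraph{Dense pieces.} Suppose that $n>\varepsilon^{1/2}\gamma^{-2}$, and put
\[
k=\lceil\varepsilon^{-1}\gamma^{-2}\rceil\le2n\varepsilon^{-3/2}.
\]
The piece is first placed in a periodic supercell with a prime number of grid points. Let $U=\lceil4\Lambda^2/\gamma\rceil$, and let $P$ be a prime with $U^3\le P\le2U^3$. Such primes can be tabulated in advance, or found by random trial in $\Ot(1)$ expected time. Label the grid point $\bv y=h(\nu_1,\nu_2,\nu_3)$ by
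\[
\iota(\bv y)=\nu_1+U\nu_2+U^2\nu_3\pmod P .
\]

The points with label zero form a lattice $\mathcal L$. If such a point has all $|\nu_i|<U$, then $|\nu_1+U\nu_2+U^2\nu_3|<P$. This integer must then vanish, which forces $\nu_1=\nu_2=\nu_3=0$. Nonzero vectors of $\mathcal L$ are thus at least $hU\ge4\Lambda/\gamma$ long. The piece has diameter at most $2\Lambda/\gamma$, so its points have distinct labels.

The reciprocal lattice $\mathcal L^*$ has cell volume $v=(2\pi\Lambda)^3/P$. It has $P$ points $\bv q_t$ in $\Omega$, obtained by reducing $2\pi\Lambda t(1,U,U^2)/P$ modulo $2\pi\Lambda\Z^3$, for $t\in\Z_P$. The amplitudes at these points form a one-dimensional discrete Fourier transform,
\begin{equation}\label{at}
a_t=\sum_{\bv y}\rho_{\bv z}(\bv y)e^{2\pi it\iota(\bv y)/P},\qquad\sum_t|a_t|^2=Ps .
\end{equation}
Let $V^\pm=W_{\gamma/\sqrt2}\pm W_{\gamma\sqrt{7/2}}$. By Eq. (\ref{FT}) and Poisson summation,
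\[
v\sum_{\bv q\in\mathcal L^*}V^\pm(Q,q)e^{i\bv q\cdot\bv r}=\sum_{\bv g\in\mathcal L}K^\pm(|\bv r+\bv g|).
\]
For $r\le2\Lambda/\gamma$ and $\bv g\ne0$ we have $|\bv r+\bv g|\ge|\bv g|/2\ge2\Lambda/\gamma$, so these terms are negligible. The terms with $\bv q\notin\Omega$ are negligible as well, because $W_{\gamma'}(Q,q)\le\phi_{\gamma'}(|q-Q|)$ and both widths $\gamma'$ are below 1. Setting $w_t^\pm=vV^\pm(Q,q_t)$ and using Eq. (\ref{Wmax}),
\begin{equation}\label{shell}
T^\pm\doteq\sum_tw_t^\pm|a_t|^2,\qquad|w_t^-|\le w_t^+\le\frac{C\Lambda^3}{\gamma P}.
\end{equation}

Plain sampling of this sum would miss the Bragg reflections. They are found first, by the following lemma, which is proved in Appendix \ref{strong}.

\begin{lemma}\label{L}
Let $\delta^2=Ps/k$. In $\Ot(n+k)$ operations one can compute random numbers $p_t$, of which $\Ot(k)$ are nonzero, such that with probability at least $1-e^{-\Lambda^2}$
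\begin{equation}\label{resid}
\bigl||a_t|^2-p_t\bigr|\le3\delta|a_t|\quad\text{for all }t\in\Z_P .
\end{equation}
In every case $0\le p_t\le CP^2\beta^2$.
\end{lemma}

If $k\ge P$, the sum (\ref{shell}) is computed in full by FFT. Otherwise draw $t_0$ and $t'$ independently and uniformly from $\Z_P$, and set $t_j=t_0+jt'$ for $0\le j<k$. Since $P$ is prime, the $t_j$ are uniform and pairwise independent. Since they form an arithmetic progression, all the $a_{t_j}$ are obtained from Eq. (\ref{at}) by one NUFFT, in $\Ot(n+k)$ operations. The estimate is
\begin{equation}\label{estimate}
\hat T=\sum_tw_t^-p_t+\frac Pk\sum_{j=0}^{k-1}w^-_{t_j}\bigl(|a_{t_j}|^2-p_{t_j}\bigr).
\end{equation}
Only the weights $w^-_t$ depend on $Q$.

For any values of the $p_t$, the conditional mean of $\hat T$ is $\sum_tw_t^-|a_t|^2$. When Eq. (\ref{resid}) holds, pairwise independence bounds the conditional variance by
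\[
\frac Pk\sum_t(w_t^-)^2\,9\delta^2|a_t|^2\le\frac{9P^2s}{k^2}\cdot\frac{C\Lambda^3}{\gamma P}\sum_tw_t^+|a_t|^2 .
\]
The event that Eq. (\ref{resid}) fails contributes a negligible amount. As $P\le C\Lambda^6\gamma^{-3}$, we obtain, up to a negligible term,
\begin{equation}\label{vardense}
\Var\hat T\le\frac{C\Lambda^9\,s\,T^+}{\gamma^4k^2}\le C\Lambda^9\varepsilon^2s\,T^+ .
\end{equation}

\paragraph{Total error.} Use independent random choices for all pieces and scales. Insert the estimates into Eq. (\ref{telescope}) and multiply by $e^{Q^2}$ to get $\hat I$. The bias is at most $C\varepsilon H$, and the variances add.

At each scale, Eq. (\ref{totals}) gives $\sum s_{\bv z}^2\le CH^2$. Equations (\ref{gridded}), (\ref{totals}) and (\ref{pieces}) give $\sum s_{\bv z}T_{\bv z}^+\le CH(I_\gamma+I_{2\gamma})$, up to a negligible term. Equations (\ref{varsparse}) and (\ref{vardense}) therefore yield
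\begin{equation}\label{total}
\E|\hat I(Q)-I(Q)|^2\le C\Lambda^9\varepsilon^2H\sum_{l=0}^{\ell}\bigl[H+I_{2^{-l}}(Q)\bigr].
\end{equation}
Each $I_{2^{-l}}(Q)$ is at most $I^*(Q)$. Also, Eq. (\ref{sumrule}) with $\sigma^2=4-\gamma^2$ shows that $\int_1^2I_\gamma\,dQ\le CI_2(0)\le CH$ for $\gamma\le1$. The remaining factor $C\Lambda^9(\ell+1)$ is $\Ot(1)$. It is removed by running the procedure with $\varepsilon$ divided by a fixed power of $\log X$. This proves Eqs. (\ref{point}) and (\ref{mean}).

\paragraph{Total cost.} Each piece costs $\Ot(n_{\bv z}\varepsilon^{-3/2})$, so by Eq. (\ref{totals}) all pieces and scales cost $\Ot(N\varepsilon^{-3/2})$. The function $Qe^{-Q^2}\hat I(Q)$ is a sum of that many terms. The pairs give multiples of $\sin(Qr)$, which are evaluated at the $M$ points by one NUFFT. By Eq. (\ref{W}), the reciprocal-space points give multiples of $g_{\gamma'}(Q\mp q_t)$, with only $2\ell$ different widths $\gamma'$. These need one fast Gauss transform for each width. The terms with $r=0$ or $q_t=0$ combine into $O(\ell)$ explicit functions. The total cost is $\Ot(N\varepsilon^{-3/2}+M)$.

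\paragraph{Uniform absolute error.} Equations (\ref{at}) and (\ref{shell}) give $T^+\le C\Lambda^3s/\gamma$, up to a negligible term. With the larger choice $k=\lceil\varepsilon^{-1}\gamma^{-5/2}\rceil$, the first inequality in Eq. (\ref{vardense}) becomes $\Var\hat T\le C\Lambda^{12}\varepsilon^2s^2$. The terms $I_{2^{-l}}$ then disappear from Eq. (\ref{total}). Treat each piece by the cheaper of the two estimates. Since
\[
\min\Bigl(\frac{1}{\varepsilon\gamma^{5/2}},\frac{\gamma^2n^2}{\varepsilon^2}\Bigr)\le\Bigl(\frac{1}{\varepsilon\gamma^{5/2}}\Bigr)^{4/9}\Bigl(\frac{\gamma^2n^2}{\varepsilon^2}\Bigr)^{5/9}=n^{10/9}\varepsilon^{-14/9},
\]
the last statement of Theorem \ref{T1} follows from Eq. (\ref{totals}). \qed

\subsection{\label{bonded}Bonded clusters}
This section proves Theorem \ref{T2}. Write
\begin{equation}
J(Q)=\sum_{\bv y}\rho(\bv y)^2+\frac{\operatorname{Im}F(Q)}{Q},\qquad F(Q)=\sum_{\bv y\ne\bv y'}\rho(\bv y)\rho(\bv y')\frac{e^{iQr}}{r}.
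\end{equation}
As $Q\ge2/M$, it suffices to compute $F$ with negligible error. The pairs are divided into blocks, and each block is replaced by a short sum of exponentials in $Q$.

\paragraph{Blocks.} Enclose the grid cluster in a cube whose side is a power of two. Bisect it repeatedly down to side $2^{10}$, keeping only occupied cubes. The $\Ot(N)$ pairs that lie in equal or adjacent smallest cubes are listed directly. Every other pair belongs to exactly one \emph{block}, by which we mean a pair of non-adjacent cubes of the same side $R$ whose parents are adjacent. Each cube occurs in a bounded number of blocks.

One way to treat a block is to cross-correlate its two cubes by FFT. This gives the total weight of every difference vector, and hence a sum of $\Ot(R^3)$ exponentials, in $\Ot(R^3)$ operations. A second way is described next.

\paragraph{Fragments in the far field.} Divide both cubes into subcubes of side $L$, the power of two with $\sqrt R/2<L\le\sqrt R$. Call the occupied subcubes \emph{fragments}. Take one fragment from each cube. Let their centres differ by $r_0\bv e$, where $|\bv e|=1$ and $r_0\ge R$. Let $\bv u$ and $\bv u'$ be positions relative to the two centres, and put $\bv p=\bv u-\bv u'$. Define $\psi$ by
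\begin{equation}
r=r_0\sqrt{1+\zeta}=r_0+\bv e\cdot\bv p+\psi,\qquad\zeta=\frac{2r_0\,\bv e\cdot\bv p+\bv p\cdot\bv p}{r_0^2}.
\end{equation}

Allow the six coordinates of $\bv u$ and $\bv u'$ to be complex, with modulus at most $L$. Then $|\bv p|/r_0\le2\sqrt{3/R}<1/8$ and $|\zeta|<1/3$. Hence $r$ is analytic, $|r|\ge1$, and $|\psi|\le CL^2/r_0\le C$. For real $|Q|\le\pi\Lambda$ the function $e^{iQ\psi}/r$ is therefore bounded by $e^{C\Lambda}$ on this polydisc.

The actual coordinates have modulus at most $L/2$. By Cauchy's estimates, cutting the Taylor series at degree $\lceil\Lambda^2\rceil$ in each variable leaves an error of at most $Ce^{C\Lambda}2^{-\Lambda^2}$. The contribution $F_0$ of the two fragments to $F$ thus separates:
\begin{equation}\label{separate}
F_0(Q)\doteq e^{iQr_0}\sum_{\bv m,\bv m'}G_{\bv m\bv m'}(Q)\,A_{\bv m}(Q\bv e)\,\overline{A'_{\bv m'}(Q\bv e)} .
\end{equation}
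Here $\bv m$ and $\bv m'$ run over $\Ot(1)$ multi-indices, and
\[
A_{\bv m}(\bv q)=\sum_{\bv y}\rho(\bv y)(\bv u/L)^{\bv m}e^{i\bv q\cdot\bv u}
\]
is a sum over the first fragment. The amplitude $A'_{\bv m'}$ is the same sum over the second. The scaled Taylor coefficients $G_{\bv m\bv m'}(Q)$ are bounded by $e^{C\Lambda}$. For each $Q$ they are found in $\Ot(1)$ operations by power series arithmetic.

\paragraph{Number of $Q$ values needed.} All distances in $F_0$ lie within $2L$ of $r_0$. Spread them on the grid $r_0+h\Z$ with the Gaussian $g_1$. The one-dimensional form of Eq. (\ref{poisson}) shows that there are coefficients $c_\nu$ with
\begin{equation}\label{short}
e^{-Q^2/2}F_0(Q)\doteq\sum_{|\nu|\le\nu_0}c_\nu e^{iQ(r_0+\nu h)}\quad\text{for }|Q|\le\pi\Lambda,
\end{equation}
where $\nu_0=\lceil\Lambda(2L+\Lambda)\rceil$. Evaluate the left side by Eq. (\ref{separate}) at $Q=2\pi\Lambda j/(2\nu_0+1)$, $|j|\le\nu_0$. After removal of the factor $e^{iQr_0}$, an inverse FFT gives the $c_\nu$ with negligible error. Once its amplitudes are known, a pair of fragments is thus reduced to $\Ot(L)$ exponentials in $\Ot(L)$ operations.

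\paragraph{Cost of a block.} Let the two cubes contain $n,n'$ grid points and $m,m'$ fragments. A fragment with $n_1$ points needs its amplitudes at $\Ot(L)$ equally spaced points on each of $m'$ lines. They can be found line by line with one-dimensional NUFFTs, in $\Ot(m'(n_1+L))$ operations. They can also be found together with three-dimensional NUFFTs, in $\Ot(L^3+m'L)$ operations. Up to logarithms, the cheapest treatment of the block therefore costs
\begin{equation}\label{block}
\min\bigl\{R^3,\ \ mm'L+nm'+n'm,\ \ mm'L+(m+m')L^3\bigr\}.
\end{equation}
This also bounds the number of exponentials produced. The exponentials of all blocks are evaluated at the $M$ points by two NUFFTs. One is for the terms from Eq. (\ref{short}), whose sum is multiplied by $e^{Q^2/2}$, and one is for the rest. It remains to sum Eq. (\ref{block}) over the blocks.

\paragraph{Connected structures.} A walk around a spanning tree of the bonds has length $O(N)$ and visits every atom. The grid points generated by a stretch of length $L$ meet $\Ot(1)$ subcubes. At each level there are consequently $\Ot(1+N/L)$ fragments, and $L\le R=\Ot(N)$. The numbers $\mu=n+Lm$ thus add up to $\Ot(N)$ over the cubes of a level.

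The second entry in Eq. (\ref{block}) is at most $\mu\mu'/L\le2\mu\mu'/\sqrt R$. The minimum is therefore at most
\[
2\,(R^3)^{1/7}\bigl(\mu\mu'/\sqrt R\bigr)^{6/7}=2(\mu\mu')^{6/7}\le\mu^{12/7}+\mu'^{\,12/7}.
\]
Each cube occurs in boundedly many blocks and there are $\Ot(1)$ levels. The total is $\Ot(N^{12/7})$.

\paragraph{Structures of dimension $d$.} Now $n,n'=\Ot(R^d)$ and $m,m'=\Ot(R^{d/2})$. Up to logarithms, Eq. (\ref{block}) is at most
\[
\min\bigl\{R^3,\ R^{d+1/2}+R^{3d/2},\ R^{d+1/2}+R^{(d+3)/2}\bigr\}\le2R^{d\alpha(d)} .
\]
There are $\Ot((D'/R)^d)$ blocks of side $R\le D'$. Since $\alpha(d)\ge1$, each level costs $\Ot(D'^{\,d\alpha(d)})=\Ot(N^{\alpha(d)})$. \qed

\subsection{\label{case}PZT clusters}
\paragraph{Element specific signals.} For a set $S$ of atoms let $I[S]$ be the pattern with weight 1 on $S$ and weight 0 elsewhere. If $S_a$ denotes the atoms of element $a$, the partial patterns are
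\[
I_{aa}=I[S_a],\qquad I_{ab}=\tfrac12\bigl(I[S_a\cup S_b]-I[S_a]-I[S_b]\bigr)\quad(a\ne b).
\]
The x-ray or neutron intensity is $\sum_{a,b}f_a(Q)\overline{f_b(Q)}\,I_{ab}(Q)$ for any scattering factors $f_a$, anomalous terms included. Ten runs give all the partial patterns of Pb, Zr, Ti and O. Their errors are $O(\varepsilon N)$. This holds at every point for Theorem \ref{T2}, and in root mean square over each wide-angle octave for Theorem \ref{T1}. In Theorem \ref{T2} the atoms of weight zero still count as links, so a sublattice need not itself be connected. The same formulas separate the contributions of two domains, or of rhombohedral and tetragonal cells.

\paragraph{Cluster size and the phase boundary.} When the model of section \ref{pzt} is used at other cluster sizes, its phase boundary moves. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}
Let the cluster be any fixed cut from a box of $N_x^3$ cells, and let $x=1/2+\xi/N_x$. As $N_x\to\infty$, the expected fraction of rhombohedral cells tends to $\Phi(2\xi)^3$. The expected fraction equals $1/2$ at
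\begin{equation}\label{mpb}
x=\frac12+\frac{\xi_0}{N_x}+o\Bigl(\frac1{N_x}\Bigr),\qquad\xi_0=\tfrac12\Phi^{-1}(2^{-1/3})\approx0.41 .
\end{equation}
\end{proposition}

\begin{proof}
Every cell has the same probability of being rhombohedral. Let $c_1,c_2,c_3$ be the Zr counts of the three layers through one cell. The variables $(c_i-N_x^2/2)/(N_x/2)$ have mean $2\xi$. In each layer, $2N_x-1$ cells are shared with the other two layers, and they contribute $O(1/N_x)$ to the variance. The other $(N_x-1)^2$ cells of the three layers form disjoint sets. By the central limit theorem, the three variables tend jointly to independent normal variables with mean $2\xi$ and variance 1. All three are nonnegative with limiting probability $\Phi(2\xi)^3$. The probability increases with $x$, and its limit is continuous and strictly increasing in $\xi$, which gives Eq. (\ref{mpb}).
\end{proof}

For $N_x=36$ the first two terms give $x\approx0.511$, in agreement with ref. \cite{FF}. Within this model, both the shift from $1/2$ and the width of the two-phase range vanish as $1/N_x$.

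\paragraph{Applications.} Neither theorem assumes a lattice. Substitutional and displacement disorder, domain walls, dislocations and surfaces may all be present at once. For the compact spheres of ref. \cite{FF} a three-dimensional transform is already near-linear. The gain over all the methods reviewed above arises for hollow particles, curved films, wires and open aggregates.

\section*{Conclusions}
The full powder pattern of an arbitrary cluster, with its element specific parts, can be computed in a number of operations that is linear in the number of atoms up to logarithms. The dependence $\varepsilon^{-3/2}$ on the error improves on the Monte Carlo rate $\varepsilon^{-2}$. When many digits are required, every bonded cluster can be treated deterministically with exponent $12/7$. The phase boundary $x\approx0.51$ of the PZT cluster model was shown to be a finite-size shift from $1/2$.

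The results are asymptotic operation counts. The methods have not been implemented and the logarithmic factors in the proofs are large, so the size at which they overtake existing programs is not known. Whether high precision can also be reached in near-linear time for all clusters remains open.

\newpage
\appendix
\section{\label{transforms}Fast transforms}
Besides the FFT of arbitrary length, two standard results are used. In both, each output has error at most $\eta$ times the sum of the moduli of the input coefficients. The cost is $m+M$ times a fixed power of $\log(2mM/\eta)$.

\paragraph{Nonuniform FFT.} Let $\boldsymbol\theta_1,\dots,\boldsymbol\theta_m$ be arbitrary points in one or three dimensions, and let $\boldsymbol\nu$ run over a box of $M$ integer vectors. One can compute $\sum_jc_je^{i\boldsymbol\nu\cdot\boldsymbol\theta_j}$ for all $\boldsymbol\nu$, or $\sum_{\boldsymbol\nu}c_{\boldsymbol\nu}e^{i\boldsymbol\nu\cdot\boldsymbol\theta_j}$ for all $j$ \cite{Dutt,Lee}.

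\paragraph{Fast Gauss transform.} One can compute $\sum_{j=1}^mc_je^{-(Q-q_j)^2/(2\gamma^2)}$ at $M$ real points $Q$ \cite{FGT}. The $q_j$ are sorted into intervals of length $\gamma$, with one short expansion for each occupied interval, so the cost does not depend on $\gamma$.

\section{\label{strong}Location of the strong reflections}
Lemma \ref{L} is proved by the hashing and phase comparison technique of refs. \cite{Gilbert,Hassanieh}. The proof is included because a bound on every coefficient is needed.

Let $f$ be the piece regarded as a function of the label in $\Z_P$, and let $\omega=e^{2\pi i/P}$. Then $f(u)=P^{-1}\sum_ta_t\omega^{-tu}$. Values of $f$ are read from a sorted list. Put $l_0=\lceil\log_2P\rceil$ and $B=800(l_0+2)k$. If $B>P$, compute all $a_t$ by FFT and set $p_t=|a_t|^2$. Assume from now on that $B\le P$.

\paragraph{Random filter.} Draw $\sigma,\tau,u$ independently and uniformly from $\Z_P$. Define
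\[
\theta_t=\frac{\sigma t+\tau}{P}\bmod1,\qquad\mathcal D(\theta)=\frac1B\sum_{j=0}^{B-1}e^{2\pi ij\theta}.
\]
For an integer shift $\lambda$, the inversion formula gives
\begin{equation}
Y_\lambda(\theta):=\frac PB\sum_{j=0}^{B-1}f(u+\lambda+\sigma j)\,\omega^{-\tau j}e^{2\pi ij\theta}=\sum_ta_t\,\omega^{-t(u+\lambda)}\mathcal D(\theta-\theta_t).
\end{equation}

Fix $t$ and let $\theta$ be any function of $\theta_t$. Let $Z_\lambda$ be the sum of the terms with $t'\ne t$ on the right. Averaging over $u$ removes the cross terms in $|Z_\lambda|^2$. For $t'\ne t$ the variable $\theta_{t'}$ is independent of $\theta_t$ and uniform on the multiples of $1/P$. Since $B\le P$, orthogonality gives $\E|\mathcal D(\theta-\theta_{t'})|^2=1/B$. Therefore
\begin{equation}\label{noise}
\E|Z_\lambda|^2\le\frac{Ps}{B}=\frac{\delta^2}{800(l_0+2)} .
\end{equation}

\paragraph{Positions.} Compute $Y_\lambda$ by FFT at all multiples of $1/B$, for the $l_0+2$ shifts $\lambda=0,1,2,4,\dots,2^{l_0}$. Suppose that $|a_t|\ge\delta$, and let $\theta$ be the multiple of $1/B$ nearest to $\theta_t$. Then $|\mathcal D(\theta-\theta_t)|\ge2/\pi$. By Eq. (\ref{noise}), Markov's inequality and a union bound, all the $|Z_\lambda|$ are at most $\delta/20$ with probability at least $1/2$. In that event the phase of $Y_0(\theta)/Y_\lambda(\theta)$ differs from $2\pi\lambda t/P$ by at most $2\arcsin(\pi/40)$. Each number $2^lt/P\bmod1$, $0\le l\le l_0$, is thus measured to within $1/8$.

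These measurements determine $t$. Start at $l=l_0$ and work downwards. An estimate of $2^{l+1}t/P\bmod1$ with error at most $1/8$ leaves two values for $2^lt/P\bmod1$. They are $1/2$ apart, and the correct one has half the previous error. The measurement at level $l$ lies within $1/8+1/16<1/4$ of the correct one and selects it. At the end, $t/P$ is known to within $2^{-l_0}/8<1/(2P)$.

Apply this decoding at each of the $B$ values of $\theta$, skipping those where some $Y_\lambda$ vanishes. Repeat the whole step $C(\Lambda^2+\log P)$ times. The result is a list of $\Ot(k)$ candidates. With probability at least $1-\frac12e^{-\Lambda^2}$ it contains every $t$ with $|a_t|\ge\delta$.

\paragraph{Amplitudes.} With new random choices, evaluate $\omega^{tu}Y_0(\theta_t)$ for all candidates by one NUFFT. The moduli of the coefficients of $Y_0$ sum to at most $P\sqrt s\le P\delta$, so the transform error can be kept below $\sqrt s/10\le\delta/10$. Since $\mathcal D(0)=1$, Eq. (\ref{noise}) shows that each result is within $0.6\,\delta$ of $a_t$ with probability above $0.99$. Take medians of the real and imaginary parts over $C(\Lambda^2+\log P)$ repetitions. By Hoeffding's inequality, the resulting values satisfy $|\tilde a_t-a_t|\le\delta$ for all candidates, with probability at least $1-\frac12e^{-\Lambda^2}$.

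Set $p_t=|\tilde a_t|^2$ for the candidates with $|\tilde a_t|\ge2\delta$, and $p_t=0$ for all other $t$. Suppose that both stages succeeded. If $p_t\ne0$, then $|a_t|\ge\delta$ and
\[
\bigl||a_t|^2-p_t\bigr|\le\delta(2|a_t|+\delta)\le3\delta|a_t| .
\]
If $p_t=0$, then $|a_t|\le3\delta$, and Eq. (\ref{resid}) holds again. In every case $|\tilde a_t|\le CP\sqrt s\le CP\beta$. The total cost is $\Ot(n+B)=\Ot(n+k)$. \qed

\end{document}
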